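\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title[Gromov hyperbolicity with a disc in the boundary]{A smooth Gromov hyperbolic domain with an analytic disc in its boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq3$ we construct a bounded pseudoconvex domain in $\C^n$, with $C^\infty$ boundary, whose Kobayashi distance is complete and Gromov hyperbolic and whose boundary contains an analytic disc. This answers in the negative a question recorded by Arosio, Dall'Ara and Fiacchi, and shows that the disc obstruction known for convex and $\C$-convex domains does not extend to pseudoconvex domains. The example is a Hartogs domain in whose boundary we dig infinitely many deep and narrow wells. These create shortcuts in the normal direction, which we tune so that the product geometry along the disc becomes negatively curved.
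\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Analytic discs and Gromov hyperbolicity}
Let $\Omega\subset\C^n$ be a bounded domain whose Kobayashi distance $k_\Omega$ is complete. Then $(\Omega,k_\Omega)$ is a proper geodesic space. If it is Gromov hyperbolic, the methods of negative curvature become available for the iteration of holomorphic self-maps and for the boundary extension of biholomorphisms. One would therefore like to read this property from $\partial\Omega$. It holds for strongly pseudoconvex domains (Balogh--Bonk \cite{BB}), for convex domains of finite type (Zimmer \cite{Z1}), and for pseudoconvex domains of finite type in $\C^2$ (Fiacchi \cite{Fi}). Edigarian \cite{E2} recently showed that it can fail for a pseudoconvex domain with real-analytic boundary.

The basic obstruction is an analytic disc in the boundary. Near such a disc the domain is expected to resemble the bidisc, which is not Gromov hyperbolic. For smoothly bounded convex domains this was proved by Gaussier and Seshadri \cite{GS}, see also \cite{NTT}. Zimmer \cite{Z2} extended it to $\C$-convex domains (see \cite{Sa} for recent work on this class), and Arosio, Dall'Ara and Fiacchi \cite{ADF} proved that worm domains are not Gromov hyperbolic. The general problem is recorded in \cite{ADF}.

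\begin{question}[Disc obstruction]\label{Q}
Let $\Omega\subset\C^n$ be a complete Kobayashi hyperbolic bounded domain with smooth boundary. If $\partial\Omega$ contains a nonconstant analytic disc, must $(\Omega,k_\Omega)$ fail to be Gromov hyperbolic?
\end{question}

Some regularity is needed here. In their counterexample to the parabolic dichotomies, Arosio, Bracci and Gaussier \cite{ABG} embed the ball $\B^2$ in the bidisc so that the image has a disc in its boundary. They also prove \cite[Section 2]{ABG} that a complete subdomain of the bidisc is not Gromov hyperbolic if, for every $r<1$, it contains the product of $r\D$ with a sector of fixed opening and with vertex at $1$. A smooth boundary provides sectors of fixed opening along any boundary disc, and this points to a positive answer. We show that the answer is negative.

\begin{theorem}\label{main}
For every $n\geq3$ there is a bounded pseudoconvex domain $\Omega\subset\C\times\C^{n-2}\times\C$ with $C^\infty$ boundary such that:
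\begin{enumerate}
\item $\D\times\{0\}\times\D\subset\Omega$ and $\overline\D\times\{0\}\times\partial\D\subset\partial\Omega$;
\item all the other boundary points are strongly pseudoconvex;
\item $(\Omega,k_\Omega)$ is complete and Gromov hyperbolic.
\end{enumerate}
\end{theorem}

In particular, on smoothly bounded pseudoconvex domains Gromov hyperbolicity implies neither finite D'Angelo type nor, by Catlin's necessary condition \cite{Ca}, a subelliptic estimate for the $\bar\partial$-Neumann problem on $(0,1)$-forms. Our construction uses a direction transversal to the disc inside the complex tangent space, and it says nothing about $n=2$.

The proof describes the Kobayashi distance near the discs up to quasi-isometry. This has the following consequences.

\begin{corollary}\label{cor}
Let $\Omega$ be the domain constructed for Theorem~\ref{main} and let $o\in\Omega$.
\begin{enumerate}
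\item The identity of $\Omega$ does not extend to a continuous map from the Gromov compactification to $\overline\Omega$.
\item There are $\gamma\in(0,1)$ and $C>1$ such that, for every $z\in\D$ and all sufficiently small $s>0$,
\[
C^{-1}\leq k_\Omega\big(o,(z,0,e^{-s})\big)\Big/\Big(\frac{\log(1/s)}{\log\log(1/s)}\Big)^{\gamma}\leq C.
\]
\end{enumerate}
\end{corollary}

\subsection{Shortcuts in the normal direction}
The proofs of the disc obstruction have two ingredients. Products contained in the domain bound the distance from above, and a projection to a half-plane, or a substitute for it, bounds the distance in the normal direction from below. We keep the first ingredient and destroy the second.

Our domain has the form $\{|w|<e^{-\Phi(p)}\}$, where $\Phi$ is plurisubharmonic and vanishes on a disc $E$. We give $\Phi$ infinitely many deep and narrow minima, the {\sl wells}, which accumulate at $E$. The fibre over the bottom of a well is larger than the neighbouring fibres, so a path can change its distance to the boundary by a large factor at little cost. A single well is limited by the smoothness of $\Phi$, and to get a substantial gain we need long chains of wells. We obtain them by shrinking the sublevel sets of $\Phi$ around $E$ at an uneven speed. At each step they shrink fast over many points of $E$, while over any given point they shrink slowly on average. Finally we interrupt the chains with barriers, whose frequency grows exponentially with the Poincar\'e distance from the centre of the disc. The outcome resembles the metric $d\rho^2+\cosh^2(\rho)\,d\lambda^2$ of the hyperbolic plane, where one would have expected the product metric $d\rho^2+d\lambda^2$.

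That a smooth pseudoconvex boundary may have shortcuts in the normal direction was discovered by Forn\ae ss and Lee \cite{FL}. Chains of discs of small total length go back to Rosay \cite{Ro}, and Edigarian \cite{E1} recently showed that completeness can fail even when the boundary is smooth. Our difficulty is of a different kind: we have to keep completeness, and to control all geodesic triangles, including those inside the wells.

Section~\ref{S2} contains the general tools and Section~\ref{S3} the construction. In Section~\ref{S4} we estimate the distance near the discs, and in Section~\ref{S5} we prove hyperbolicity.

\section{Shortening paths near a strongly pseudoconvex boundary}\label{S2}
We write $\kappa_\Omega$ for the Kobayashi--Royden metric, normalized by $\kappa_\D(0;1)=1$. By Royden's theorem $k_\Omega$ is its integrated distance. A geodesic space is {\sl Gromov hyperbolic} if its geodesic triangles are uniformly slim, and this property is invariant under quasi-isometries of geodesic spaces. Graphs have edges of length one and need not be locally finite. We use two known criteria.

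\begin{theorem}\label{criteria}
Let $G$ be a connected graph.
\begin{enumerate}
\item {\rm(Gromov, see \cite[III.H.2.7 and 2.9]{BH})} $G$ is Gromov hyperbolic if and only if there is $N$ such that every closed edge path of length $l$ can be reduced to a point by at most $Nl$ moves. A move replaces a subpath by another path with the same endpoints, both of length at most $N$.
\item {\rm(Masur--Schleimer, Bowditch \cite[Proposition 3.1]{Bo})} Suppose that for all vertices $a,a'$ we are given a connected subgraph $\Sigma(a,a')$ containing them. Suppose that for some $N$ the set $\Sigma(a,a')$ always lies in the $N$-neighbourhood of $\Sigma(a,a'')\cup\Sigma(a'',a')$, and has diameter at most $N$ when $d_G(a,a')\leq1$. Then $G$ is Gromov hyperbolic.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $\Omega\subset\C^n$ be a bounded domain and $M\geq1$. An {\sl $M$-chart} is a pair $(\Psi,\varrho)$, where $\Psi\colon\B^n\to M\B^n$ is injective and holomorphic, $\varrho$ is a real function with $\|\varrho\|_{C^3(\B^n)}\leq M$ and $|\varrho|+|d\varrho|\geq1/M$, and $\Psi^{-1}(\Omega)=\{\varrho>0\}$. We also require the Levi form of $-\varrho$ to be at least $1/M$ on the unit complex tangent vectors of $\{\varrho=0\}$. For $x\in\Omega$ set
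\[
H(x):=\sup\Big\{\frac{(1-2|\xi|)^2}{\varrho(\xi)}:\ (\Psi,\varrho)\text{ is an $M$-chart},\ |\xi|<\tfrac12,\ \Psi(\xi)=x\Big\},
\]
with $\sup\emptyset=0$.
\end{definition}
If $\varrho(\xi)$ is small, then $\varrho$ has a zero at distance $O(\varrho(\xi))$ from $\xi$. By the Cauchy estimates for $\Psi$, it follows that $H(x)<\infty$.

\begin{lemma}\label{short}
There is $H_0$ with the following property. If $H(x)\geq H_0$, if $k_\Omega(x,x'),k_\Omega(x,x'')\leq5$ and if $H(x'),H(x'')\leq H(x)$, then $k_\Omega(x',x'')\leq9$.
\end{lemma}
\begin{proof}
We use Pinchuk's scaling method, with localization by peak and antipeak functions as in \cite{Ga}. Suppose that the conclusion fails for triples $x_\nu,x'_\nu,x''_\nu$ with $H(x_\nu)\to\infty$. Choose $(\Psi_\nu,\varrho_\nu)$ and $\xi_\nu$ realizing at least half of $H(x_\nu)$, and put $\eta_\nu:=\varrho_\nu(\xi_\nu)$. Then
\begin{equation}\label{weight}
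\sqrt{\eta_\nu}=o(1-2|\xi_\nu|).
\end{equation}
The Levi polynomial gives holomorphic coordinates $y=(Z,S)\in\C^{n-1}\times\C$, centred at the zero of $\varrho_\nu$ nearest to $\xi_\nu$, in which
\[
\varrho_\nu=\Re S-|Z|^2+O(|S|^2+|S||Z|+|Z|^3).
\]
After replacing $S$ with $S-CS^2$ we also have $\Re S\geq2c|y|^2$ on $\Omega$. These coordinates are defined on a ball $\{|y|<r\}$ with $r<1$. The radius, the constants, and the bounds for the coordinate changes and their inverses do not depend on $\nu$.

The function $P_\nu:=\max\{-\Re S+c|y|^2,-cr^2/4\}$ extends by a constant to a negative plurisubharmonic function on $\Omega$. It is uniformly strictly plurisubharmonic for small $|y|$. Hence, for a fixed cutoff function $\vartheta$ equal to $1$ near $0$ and a fixed large $A$, the function $Q_\nu:=\vartheta(y)\log|y|+AP_\nu$ is negative and plurisubharmonic on $\Omega$. It is uniformly bounded from below outside the coordinate ball. Let $f_\nu\colon\D\to\Omega$ be holomorphic with $y(f_\nu(0))\to0$. On every circle centred at $0$ we have $P_\nu\circ f_\nu\to0$ in $L^1$, so $Q_\nu\circ f_\nu\to-\infty$ in measure. By the Poisson inequality $Q_\nu\circ f_\nu\to-\infty$ locally uniformly. Thus $f_\nu$ eventually maps any given compact subset of $\D$ into the coordinate ball.

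Now dilate by $(Z,S)\mapsto(Z/\sqrt{\eta_\nu},S/\eta_\nu)$. Then $x_\nu$ tends to $(0,1)$, and $\varrho_\nu/\eta_\nu$ tends locally uniformly to $\varrho:=\Re S-|Z|^2$. The dilated discs lie in $\{\Re S>2c|Z|^2\}$, so they form a normal family if their centres are bounded. If the centres converge to a point of the Siegel domain $\mathbb H:=\{\varrho>0\}$, the limit discs lie in $\mathbb H$ by the maximum principle. Conversely, every compact subset of $\mathbb H$ is eventually contained in the dilated domain. Therefore the dilated metrics $\kappa_\Omega$ converge locally uniformly to $\kappa_{\mathbb H}$.

Since $\mathbb H$ is complete, we may assume that $x'_\nu,x''_\nu$ converge to points $y',y''\in\mathbb H$ at distance at most $5$ from $(0,1)$, and we have $k_{\mathbb H}(y',y'')\geq9$. In the chart, $x'_\nu$ and $x''_\nu$ are at distance $O(\sqrt{\eta_\nu})$ from $\xi_\nu$. So \eqref{weight} and the hypothesis on $H$ give $\varrho(y'),\varrho(y'')\geq1/2$. Recall that
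\[
\cosh k_{\mathbb H}(y',y'')=\frac{|(S'+\overline{S''})/2-\langle Z',Z''\rangle|}{\sqrt{\varrho(y')\varrho(y'')}}\leq\frac{|S'|+|S''|}{\sqrt{\varrho(y')\varrho(y'')}}.
\]
The same formula, applied to $y'$ and $(0,1)$, gives $|S'|\leq2\sqrt{\varrho(y')}\cosh5$, and likewise for $S''$. Hence $\cosh k_{\mathbb H}(y',y'')\leq6\cosh5<\cosh9$, a contradiction.
\end{proof}

\section{Construction of the counterexample}\label{S3}
Fix $n\geq3$. Points of $\C\times\C^{n-2}$ are written $p=(z,\zeta)$, and $E:=\overline\D\times\{0\}$. Put
\[
\alpha:=10^{-6},\quad\beta:=10^{-3},\quad c_0:=\tfrac1{100},\quad c_1:=\tfrac{c_0}4,\quad\delta_j:=(j!)^{-\beta}.
\]
All the indices $j$ are at least $j_0-1$, where $j_0$ is taken large enough for the estimates below. The symbol $o(1)$ refers to $j\to\infty$ and is uniform in the points considered. The constants $c,C,C_k$ do not depend on $j$ or on those points.

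\subsection{A sequence of tubes}
For real $t\geq j_0-1$ let
\[
X_t(z):=1+\frac1t-|z|^2,\qquad Y_t(z):=t^2X_t(z)\leq2t^2.
\]
For $0\leq c\leq20$ the disc $\{Y_t\geq c\}$ shrinks to $\overline\D$ as $t$ increases. The Poincar\'e metric of $\{Y_t>0\}$ is comparable to $|dz|/X_t$. Moreover
\begin{equation}\label{drift}
Y_{j+1}-Y_j=-1-\frac1j+\frac{2j+1}{j^2}\,Y_j.
\end{equation}

For every integer $m\geq m_0$ cut $[2^m,2^{m+1}]$ into $m\lceil2^{2\alpha m}\rceil$ equal intervals. Let $b_{m,i}\colon\R\to[0,1]$ be supported in the interior of the $i$-th interval and equal to $1$ at its midpoint, all of these functions being affine copies of one smooth function. Let $\langle i\rangle_m\in\{0,\dots,m-1\}$ be the residue of $i$ modulo $m$, and set
\[
V_j:=2\alpha\log2\sum_{m,i}\langle i-j\rangle_m\,b_{m,i}.
\]
When $j$ increases by one, the residue $\langle i-j\rangle_m$ decreases by one, except for one out of every $m$ consecutive values of $i$, for which it jumps from $0$ to $m-1$. On $[2^m,2^{m+1}]$ we have $|Y^kV_j^{(k)}(Y)|\leq C_km^{k+1}2^{2\alpha mk}$. We fix $m_0$ so that this bound is at most $\alpha Y^{5\alpha}/2$ for $k=1,2$. On $\{Y_j>0\}$ define
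\[
A_j:=3j-Y_j^{5\alpha}+V_j(Y_j).
\]

\begin{lemma}\label{A}
The following hold.
\begin{enumerate}
\item On $\{Y_j\geq1\}$ we have $X_j^2\,\partial_z\partial_{\bar z}A_j\geq\alpha$, $X_j^2\,\partial_z\partial_{\bar z}(1/Y_j)\geq1/Y_j$, and $X_j^k|\nabla^kA_j|\leq C_kj^{10\alpha k}$ for $k\geq1$.
\item On $\{Y_j\geq7\}$ we have $1\leq A_{j+1}-A_j\leq2\alpha\log Y_j+5$.
\item There is $Y_0$ such that, if $Y:=Y_j(z)\geq Y_0$, then some point $z^*$ satisfies
\[
\tfrac Y2\leq Y_j(z^*)\leq Y,\quad|z^*-z|\leq CY^{-\alpha}X_j(z),\quad A_j(z^*)-A_{j-1}(z^*)\geq2\alpha\log Y.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a function $f$ of one real variable,
\[
X_j^2\,\partial_z\partial_{\bar z}f(Y_j)=|z|^2Y_j^2f''(Y_j)-X_jY_jf'(Y_j),\qquad1\leq|z|^2+X_j\leq2.
\]
So $-Y_j^{5\alpha}$ contributes at least $4\alpha Y_j^{5\alpha}$ and $V_j(Y_j)$ at least $-\alpha Y_j^{5\alpha}$. The other claims in (1) follow in the same way, using the bounds for $V_j^{(k)}$ and $Y_j\leq2j^2$.

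The derivative of $-Y^{5\alpha}+V_j(Y)$ is at most $6\alpha Y^{5\alpha-1}$ in modulus. By \eqref{drift},
\[
\big|A_{j+1}-A_j-3-(V_{j+1}-V_j)(Y_{j+1})\big|\leq12\alpha Y_j^{5\alpha}\Big(\frac2{Y_j}+\frac3j\Big)<1.
\]
Since $-2\alpha\log2\leq(V_{j+1}-V_j)(Y)\leq2\alpha\log Y$, this gives (2).

The interval $[Y-CY^{1-2\alpha},Y]$ contains a midpoint $Y^*$ at which the residue jumps, so that $(V_j-V_{j-1})(Y^*)\geq2\alpha\log Y-1$. Move $z$ radially outwards to a point $z^*$ with $Y_j(z^*)=Y^*$. Then $|z^*|^2-|z|^2\leq CY^{-2\alpha}X_j(z)$. This gives the bound for $|z^*-z|$, both when $|z|\geq1/2$ and when $|z|<1/2$. The last inequality in (3) follows from the previous display.
\end{proof}

On $\{Y_j>0\}\times\C^{n-2}$ set
\[
\rho_j:=|\zeta|^2e^{A_j(z)}+\frac{10}{Y_j(z)}-1,\qquad U_j:=\{\rho_j<0\}.
\]
If $\rho_j\geq0$ and $Y_j\geq7$, then $\rho_{j+1}\geq\rho_j+2c_0$. Indeed, for $Y_j\leq20$ the term $10/Y_j$ increases by more than $2c_0$ by \eqref{drift}. For $Y_j\geq20$ the first term is at least $1/2$ and is multiplied by at least $e$, while the second decreases by $o(1)$. Consequently
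\begin{equation}\label{nest}
\{\rho_{j+1}<2c_0\}\subset U_j.
\end{equation}
The $U_j$ are thus a decreasing sequence of bounded neighbourhoods of $E$, with intersection $E$. We call $U_{j-1}\setminus U_j$ the {\sl $j$-th shell}. On this shell $Y_j,Y_{j+1}\geq7$, and by Lemma~\ref{A}(2)
\begin{equation}\label{rhobd}
0\leq\rho_j\leq Cj^{4\alpha},\qquad2c_0\leq\rho_{j+1}\leq Cj^{8\alpha}.
\end{equation}

\subsection{A flat plurisubharmonic function}
Fix a smooth convex function $\chi$ with $\chi(s)=\max\{s,0\}$ for $|s|\geq1$. For $j\geq j_0$ define $\psi$ on the $j$-th shell as the regularized maximum
\[
\psi:=\delta_{j+1}\rho_{j+1}+c_0\delta_{j+1}\,\chi\Big(\frac{\delta_j\rho_j-\delta_{j+1}\rho_{j+1}}{c_0\delta_{j+1}}\Big),
\]
and set $\psi:=0$ on $E$. By \eqref{rhobd}, on this shell $\psi=\delta_{j+1}\rho_{j+1}$ near $\partial U_j$, and $\psi=\delta_j\rho_j$ where $\rho_j\geq c_1$, in particular near $\partial U_{j-1}$. So $\psi$ is smooth on $U_{j_0-1}\setminus E$, and
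\begin{gather}
2c_0\delta_{j+1}\leq\psi\leq C\delta_jj^{4\alpha}\quad\text{on the $j$-th shell},\label{psibd}\\
\{\psi\leq c\,\delta_j\}=\{\rho_j\leq c\}\quad\text{for }c_1\leq c\leq c_0.\label{level}
\end{gather}

Let $p=(z,\zeta)$ lie in the $j$-th shell. The {\sl rescaled coordinates} $y=(y_1,y')$ at $p$ are given by $y\mapsto(z+X_j(z)y_1,\zeta+e^{-A_j(z)/2}y')$. By Lemma~\ref{A}, on the ball $\{|y|\leq j^{-\beta}\}$ and for $i=j-1,j,j+1$ and $k\geq1$,
\begin{equation}\label{osc}
|\nabla_y^kA_i|+|\nabla_y^k\rho_i|\leq C_kj^{18\alpha k}.
\end{equation}
In particular these functions oscillate by $o(1)$ on the ball. The Levi form of $\rho_i$ is
\[
e^{A_i}|d\zeta+\zeta\,\partial A_i|^2+|\zeta|^2e^{A_i}\,\partial\bar\partial A_i+10\,\partial\bar\partial(1/Y_i).
\]
At $p$, for $i=j,j+1$, the first term is at least $|dy'+b\,dy_1|^2$ with $|b|\leq Cj^{12\alpha}$. The other two add up to at least $c|dy_1|^2$, because $\rho_i(p)\geq0$. So the Levi form is at least $cj^{-24\alpha}|dy|^2$. It follows that, for $j>j_0$,
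\begin{equation}\label{poly}
{\rm Lev}_p\,\psi\geq\delta_jj^{-2\beta}|dy|^2,\qquad|\nabla^k_y\psi|\leq C_k\delta_jj^{2k\beta}\ \text{ for }|y|\leq j^{-\beta},\ k\geq1.
\end{equation}
The function $\psi$ is also strictly plurisubharmonic on the first shell.

Put $\theta:=\psi/(\log(1/\psi))^{1/10}$. On the $j$-th shell, $\delta_jj^{-1/10-3\beta}\leq\theta\leq\delta_jj^{-1/10+\beta}$. Choose a complex linear map $L_p$ with ${\rm Lev}_p\,\psi(L_p\xi)=\theta(p)|\xi|^2$, and define the ellipsoids
\[
\EE_p(r):=\{p+L_p\xi:|\xi|<r\}.
\]
In rescaled coordinates, \eqref{poly} gives $\|L_p\|\leq j^{-1/21}$ and $\|L_p^{-1}\|\leq j$. Taylor's formula then yields
\begin{equation}\label{normal}
\psi(p+L_p\xi)=\Re Q_p(\xi)+\theta(p)\big(|\xi|^2+e_p(\xi)\big),\qquad\|e_p\|_{C^3(|\xi|\leq20)}=o(1),
\end{equation}
where $Q_p$ is a holomorphic polynomial of degree at most two and $e_p(0)=0$. Indeed, the third derivatives of $e_p$ are $O(j^{6\beta-1/7+1/10+3\beta})$. In the same way, for $q\in\EE_p(20)$ we have $\psi(q)/\psi(p)=1+o(1)$ and $\theta(q)/\theta(p)=1+o(1)$, and $L_p^{-1}L_q$ is within $o(1)$ of a unitary map.

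Choose a maximal set of points $p\in U_{j_0+1}\setminus E$ for which the ellipsoids $\EE_p(3)$ are pairwise disjoint. We call these points {\sl centres}. By maximality, every point of $U_{j_0+1}\setminus E$ lies in $\EE_p(7)$ for some centre $p$.

\subsection{The wells}
Fix a smooth function $g\colon\R\to\R$ with $g'>0$ and $g''<0$, such that
\[
e^{g(v)}=v\ \text{ for }v\geq\tfrac12,\qquad e^{g(v)}=a_0|v|e^{4v}\ \text{ for }v\leq-1,
\]
for some $a_0>0$. It exists because the prescribed values satisfy $g'(-1)=3>2=g'(1/2)$. Fix also a smooth function $\Gamma\colon\R\to\R$, equal to $1$ on $[-1/2,\infty)$ and to a positive multiple of $1+s$ on $(-\infty,-3/4]$. We take it positive on $(-1,\infty)$, with $(1+s)(\log\Gamma)'(s)$ nonincreasing there, so that $\log\Gamma$ is concave. For $K\geq4$ the function
\[
G_K(v):=e^{g(v)}\Gamma(v/K)
\]
is a diffeomorphism from $[-K,\infty)$ onto $[0,\infty)$. Define
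\[
\omega_K(\xi):=G_K^{-1}(|\xi|^2),\qquad\xi\in\C^{n-1}.
\]
Thus $\omega_K\geq\omega_K(0)=-K$, and $\omega_K=|\xi|^2$ for $|\xi|^2\geq1/2$. On the set where $\omega_K\geq-K/2$, it does not depend on $K$.

\begin{lemma}\label{well}
There is $c_*\in(0,1/4]$ such that $\omega_K-4c_*|\xi|^2$ is plurisubharmonic for every $K\geq4$. Moreover $|\nabla^k\omega_K|\leq C_ke^{C_kK}$ for $|\xi|\leq3$.
\end{lemma}
\begin{proof}
Let $l:=\log G_K$. It suffices to show that $s\mapsto l^{-1}(s)-ce^s$ is convex, since a convex function which is bounded near $-\infty$ is nondecreasing. This amounts to $-l''\geq c\,G_K\,l'^3$, which is clear for $v\geq-1$. For $v\leq-1$ put $d:=v+K$, so that $l'\leq4+1/d$. If $d\geq1$, we use $-l''\geq v^{-2}$ and $G_K\leq a_0|v|e^{4v}$. If $d\leq1$, we use $-l''\geq d^{-2}$ and $G_K\leq Cd$.

On the interval $[-K,9]$ we have $G_K'\geq ce^{-4K}$, and each derivative of $G_K$ is bounded independently of $K$. This gives the second claim.
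\end{proof}

Define $c_2$ by
\begin{equation}\label{c2}
3(6+5/c_*)\,c_2=c_1/2.
\end{equation}
A centre $p=(z,\zeta)$ has {\sl class $j$} if $c_1\delta_{j+1}<\psi(p)\leq c_1\delta_j$. It then lies in the shell $j$ or $j+1$. We call it {\sl short} if $j$ is divisible by $2^{\lfloor\alpha\log_2Y_j(z)\rfloor}$, and {\sl long} otherwise. The short centres will form the barriers. Set
\[
B_p:=\begin{cases}c_2\delta_j&\text{if $p$ is short},\\ c_2\delta_{j-1}&\text{if $p$ is long},\end{cases}\qquad K_p:=\frac{B_p}{\theta(p)}.
\]
Then $cj^{1/10}\leq K_p\leq j^{1/5}$.

Let $\vartheta$ be a fixed cutoff function, equal to $0$ for $|\xi|\leq1$ and to $1$ for $|\xi|\geq2$. For every centre $p$, define on $\EE_p(3)$
\[
\phi(p+L_p\xi):=\Re Q_p(\xi)+\theta(p)\big(\omega_{K_p}(\xi)+\vartheta(\xi)e_p(\xi)\big),
\]
and put $\phi:=\psi$ outside these ellipsoids. Then
\begin{equation}\label{phibd}
\phi(p)=\psi(p)-B_p,\qquad\psi-2B_p\leq\phi\leq\psi+\theta(p)\leq2\psi\quad\text{on }\EE_p(3).
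\end{equation}
By \eqref{normal} and Lemma~\ref{well}, the function $\phi-c_*\psi$ is smooth and strictly plurisubharmonic outside $E$.

The passage to rescaled coordinates on the $j$-th shell involves factors at most $e^{2j}$, and $K_p\leq j$. So in the standard coordinates, on this shell,
\[
|\nabla^k\psi|+|\nabla^k\phi|\leq C_k\,\delta_j\,e^{C_kj}\qquad(k\geq0).
\]
Since $\delta_j=(j!)^{-\beta}$, all the derivatives of $\psi$ and $\phi$ tend to $0$ at $E$. Hence both functions are of class $C^\infty$ across $E$. By continuity, $\psi$, $\phi$ and $\phi-c_*\psi$ are plurisubharmonic on $U_{j_0-1}$.

\subsection{The domain}
Let $s_0:=c_0\delta_{j_0}$ and $U:=\{\rho_{j_0}<c_0\}=\{\psi<s_0\}$. Near $\partial U$ we have $\phi=\delta_{j_0}\rho_{j_0}$ and $d\phi\neq0$. Choose a smooth convex function $\Lambda\colon(-\infty,s_0)\to\R$ such that $\Lambda(s)=s$ for $s\leq s_0/2$ and $e^{-2\Lambda(s)}$ is a positive multiple of $s_0-s$ near $s_0$. Put $\Phi:=\Lambda\circ\phi$. Then $\Phi=\phi$ on $U_{j_0}$, and $\Phi-c_*\psi$ is plurisubharmonic on $U$. Our domain is
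\[
\Omega:=\{(p,w)\in U\times\C:|w|<e^{-\Phi(p)}\}.
\]
It is bounded and has $C^\infty$ boundary. Over $U$ the boundary is pseudoconvex because $\Phi$ is plurisubharmonic, and strongly so over $U\setminus E$. Over $\partial U$ it has the strictly plurisubharmonic defining function $|w|^2+C(\phi-s_0)$. As $\Phi=0$ on $E$, statements (1) and (2) of Theorem~\ref{main} hold.

From now on $k:=k_\Omega$, and constants may depend on $\Omega$. We write
\[
[p,\sigma]=[z,\zeta,\sigma]:=(p,e^{-\sigma}),\qquad\sigma\in\C/2\pi i\Z,
\]
with $\Re\sigma=+\infty$ when $w=0$. Thus $[p,\sigma]\in\Omega$ if and only if $\Re\sigma>\Phi(p)$.

\section{The Kobayashi distance near the discs}\label{S4}
Let $j_1:=j_0+2$, $Y_*:=10/(1+c_0/2)$ and $\mu_j:=\sqrt{\delta_j\delta_{j-1}}=\delta_jj^{\beta/2}$. Note that $Y_j(z)\geq Y_*$ means $\rho_j(z,0)\leq c_0/2$. We model the relevant part of $\Omega$ on
\[
\PP:=\{(z,t,v):t\geq j_1,\ Y_t(z)\geq Y_*,\ v\in\R/2\pi\Z\},
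\]
by means of the map $\iota(z,t,v):=[z,0,\mu_{\lfloor t\rfloor}+iv]$. For $a=(z,t,v)\in\PP$ put
\[
X_a:=X_t(z),\qquad\ell_a:=Y_t(z)^\alpha=t^{2\alpha}X_a^\alpha\in[1,2t^{2\alpha}].
\]
Let $\delta(t):=\delta_{\lfloor t\rfloor}$ for $t\geq j_1$, and $\delta(t):=\pi$ for $t<j_1$.

\begin{definition}\label{close}
Let $R\geq1$. The point $a'=(z',t',v')$ is {\sl $R$-close} to $a=(z,t,v)$ if
\begin{gather*}
|z'-z|\leq RX_a,\qquad R^{-1}\leq X_{a'}/X_a\leq R,\\
|t'-t|\leq R\ell_a,\qquad|v'-v|\leq\delta(t-R\ell_a).
\end{gather*}
\end{definition}
In this case $t'/t$ and $\ell_{a'}/\ell_a$ are bounded above and below in terms of $R$. Also $2\delta(t)\leq\delta(t-1)$ unless $\delta(t)=\pi$. Hence closeness is symmetric and transitive, up to replacing $R$ by a constant depending only on $R$. All the points with $t\leq T$ are $R(T)$-close to each other, and their images under $\iota$ lie in a compact subset of $\Omega$.

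\subsection{Upper bounds}
If $\Re\sigma\geq2\delta_j$, then $\{\rho_j<c_0\}\times\{e^{-\sigma}\}\subset\Omega$ by \eqref{level} and \eqref{phibd}. The slices of $\{\rho_j<c_0\}$ with $z$ fixed are balls, and the slice $\zeta=0$ is a disc. They give, for $\Re\sigma\geq2\delta_j$,
\begin{align}
k([z,\zeta,\sigma],[z,0,\sigma])&\leq C&&\text{if }\rho_j(z,\zeta)\leq\tfrac34c_0,\label{hor1}\\
k([z,0,\sigma],[z',0,\sigma])&\leq\frac{C|z-z'|}{\min\{X_j(z),X_j(z')\}}&&\text{if }\rho_j(z,0),\rho_j(z',0)\leq\tfrac34c_0.\label{hor2}
\end{align}

\begin{lemma}\label{step}
Let $j\geq j_1$ and $Y:=Y_j(z)\geq Y_*$.
\begin{enumerate}
\item If $\Re\sigma,\Re\sigma'\in[2\delta_j,2\delta_{j-1}]$ and $|\Im\sigma-\Im\sigma'|\leq2\delta_{j-1}$, then $k([z,0,\sigma],[z,0,\sigma'])\leq C$.
\item If $j>j_1$, then $k(\iota(z,j,v),\iota(z,j-1,v))\leq C$. This distance is at most $CY^{-\alpha}$ unless $j-1$ is divisible by a power of two which is at least $Y^\alpha/4$.
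\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $\zeta$ with $\rho_j(z,\zeta)=c_0/2$, and a centre $p=(z',\zeta')$ with $(z,\zeta)\in\EE_p(7)$. By \eqref{osc} and the bound for $\|L_p\|$,
\[
\rho_j(p)=c_0/2+o(1),\qquad|z'-z|\leq Cj^{-1/21}X_j(z).
\]
So $p$ has class $j-1$, and $B_p\geq c_2\delta_{j-1}$. By \eqref{hor1} and \eqref{hor2} we can move from $(z,0)$ to $p$ at bounded cost, keeping $\sigma$ or $\sigma'$ fixed. The fibre over $p$ is the image of the half-plane $\{\Re\sigma>\psi(p)-B_p\}$. Both $\sigma$ and $\sigma'$ are at distance at least $B_p$ from its boundary, and $|\sigma-\sigma'|\leq CB_p$. This proves (1).

(2) The first claim follows by applying (1) twice, through the value $2\delta_{j-1}+iv$. For the second we may assume that $Y$ is large. Take $z^*$ as in Lemma~\ref{A}(3), and let $p=(z',\zeta')$ be the centre chosen in the proof of (1) for the point $z^*$. Then $Y_{j-1}(z')\geq Y/4$. If $p$ is short, the exceptional case of the statement occurs. So let $p$ be long, that is, $B_p=c_2\delta_{j-2}$. We go from $\iota(z,j,v)$ to $\iota(z,j-1,v)$ through the fibre over $p$.

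Moving from $z$ to $z'$ costs at most $CY^{-\alpha}$ by \eqref{hor2}. Next, the ball $\{z'\}\times\{|\zeta|^2e^{A_{j-1}(z')}<1/2\}$ lies in $U_{j-1}$, where $\phi\leq C\delta_jj^{4\alpha}<\mu_j$. By Lemma~\ref{A}(3) and \eqref{osc},
\[
|\zeta'|^2e^{A_{j-1}(z')}\leq2e^{A_{j-1}(z')-A_j(z')}\leq CY^{-2\alpha}.
\]
Hence moving from $(z',0)$ to $p$, with $\sigma=\mu_j+iv$, costs at most $CY^{-\alpha}$. In the fibre over $p$, passing from $\mu_j+iv$ to $\mu_{j-1}+iv$ costs at most
\[
\mu_{j-1}/B_p\leq Cj^{-\beta/2}\leq CY^{-\alpha}.
\]
We return from $p$ to $(z,0)$ in the same way.
\end{proof}

\begin{proposition}\label{upper}
If $a'$ is $R$-close to $a$, then $k(\iota(a),\iota(a'))\leq C(R)$.
\end{proposition}
\begin{proof}
By compactness we may assume that $t$ is large in terms of $R$. Let $j:=\lfloor t-R\ell_a\rfloor\geq t/2$. For $j\leq i\leq t$ we have $Y_i(z)\geq Y_t(z)/4$. By Lemma~\ref{step}(2), each of the $O(R\ell_a)$ steps from $\iota(a)$ to $\iota(z,j,v)$ costs $O(1/\ell_a)$, except for the steps ending at a multiple of the least power of two which is at least $\ell_a/8$. There are $O(R)$ exceptional steps, and each has bounded cost. So $k(\iota(a),\iota(z,j,v))\leq C(R)$. Likewise $k(\iota(a'),\iota(z',j,v'))\leq C(R)$.

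Finally $|v-v'|\leq\delta_j$ and $|z-z'|\leq R^2\min\{X_j(z),X_j(z')\}$. We conclude by Lemma~\ref{step}(1) and \eqref{hor2}.
\end{proof}

\subsection{Lower bounds}
Let $f\colon\D\to\Omega$ be holomorphic with $f(0)=[p,\sigma]$, and regard $\psi$ and $\Phi$ as functions on $\Omega$. Then
\begin{equation}\label{disc}
\sup_{\frac12\D}\psi\circ f\leq3\Big(\psi(p)+\frac{\Re\sigma-\Phi(p)}{c_*}\Big).
\end{equation}
Indeed, $\log|w|+\Phi-c_*\psi$ is plurisubharmonic and $\log|w|+\Phi<0$. So the mean of $\psi\circ f$ on any circle centred at $0$ is at most the quantity in parentheses. Since $\psi\circ f$ is nonnegative and subharmonic, the Poisson inequality gives \eqref{disc}.

For $x=[z,\zeta,\sigma]\in\Omega$ the number $\max\{\psi(z,\zeta),\Re\sigma\}$ is positive. Let $j(x)$ be the largest $j\geq j_1$ for which it is at most $c_1\delta_j$, and put
\[
\Pi(x):=(z,j(x),\Im\sigma).
\]
This point belongs to $\PP$ by \eqref{level}. If there is no such $j$, put $j(x):=j_1$ and $\Pi(x):=(0,j_1,0)$. We have $\Pi(\iota(z,t,v))=(z,\lfloor t\rfloor-1,v)$ for $t\geq j_1+1$, so $\Pi(\iota(a))$ is always $C$-close to $a$.

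\begin{proposition}\label{lower}
If $k(x,x')\leq1$, then $\Pi(x')$ is $C$-close to $\Pi(x)$.
\end{proposition}
\begin{proof}
As $k$ is a length metric, it suffices to treat the case $k(x,x')<c$, for a small constant $c$. Write $\Pi(x)=a=(z,j,v)$ and $\Pi(x')=a'=(z',j',v')$, and assume first that $j$ is large.

Let $2^m$ be the power of two in $[2\ell_a,4\ell_a)$, and let $b$ be the largest multiple of $2^m$ which is smaller than $j$. Then $Y_b(z)\leq Y_j(z)+j-b\leq5Y_j(z)$. Let $\Delta(r)$ be the hyperbolic disc of centre $z$ and radius $r$ in $\{Y_b>0\}$. On $\Delta(2)$ we have
\[
Y_b^\alpha\leq(5e^4)^\alpha\ell_a\leq2^m.
\]
So every centre of class $b$ lying over $\Delta(2)$ is short.

Put $\eta:=c_2\delta_b$, and let $\mathcal N$ be the set of points of $U$ lying over $\Delta(1)$ at which $\psi\leq c_1\delta_b/2$. If an ellipsoid $\EE_p(3)$ meets $\mathcal N$, then either $p$ has class greater than $b$, or it has class $b$ and lies over $\Delta(2)$. In both cases $B_p\leq\eta$. By \eqref{phibd},
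\begin{equation}\label{barrier}
\phi\geq\psi-2\eta\quad\text{on }\mathcal N.
\end{equation}

Consider the open set
\[
T:=\{[\tilde z,\tilde\zeta,\tilde\sigma]\in\Omega:\ \tilde z\in\Delta(1/2),\ \psi(\tilde z,\tilde\zeta)<6\eta,\ |\tilde\sigma-iv|<3\eta\}.
\]
Since $c_1\delta_j<\eta$, the point $x=[z,\zeta,\sigma]$ satisfies $\psi<\eta$ and $-2\eta<\Re\sigma<\eta$. So $x\in T$ and $|\sigma-iv|<2\eta$. By \eqref{barrier}, on $T$ we have $\psi\leq5\eta$ and $\Re\tilde\sigma-\Phi\leq5\eta$. In particular a path can leave $T$ only by violating the first or the third condition.

Let $f=(f_z,f_\zeta,f_w)\colon\D\to\Omega$ be holomorphic with $f(0)\in T$. By \eqref{disc} and \eqref{c2}, $\psi\circ f\leq c_1\delta_b/2$ on $\frac12\D$. Hence $f_z$ maps $\frac12\D$ into $\{Y_b>0\}$, and by the Schwarz--Pick lemma it maps $\frac15\D$ into $\Delta(1)$. Now \eqref{barrier} gives $|f_w|<e^{2\eta}$ on $\frac15\D$. As $|f_w(0)|>e^{-3\eta}$, we get $|f_w'(0)|\leq C\eta$. Thus on $T$
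\[
\kappa_\Omega\geq c\max\{\kappa_{\{Y_b>0\}}(\tilde z;d\tilde z),\ |d\tilde\sigma|/\eta\}.
\]
Every path from $x$ which leaves $T$ therefore has length at least a positive constant, and we may assume that $x'\in T$.

Then $j'\geq b$ and $z'\in\Delta(1/2)$. Since $X_b(z)\leq CX_a$, we obtain
\[
j'\geq j-4\ell_a,\quad|z'-z|\leq CX_a,\quad X_{a'}\leq X_b(z')\leq CX_a,\quad|v'-v|\leq\delta(j-4\ell_a).
\]
If $j'$ is also large, the same inequalities hold with $x$ and $x'$ exchanged. They give $X_a\leq CX_{a'}$ and $j'\leq2j$, hence $j'-j\leq4\ell_{a'}\leq C\ell_a$, and we are done. If one of $j,j'$ is below a fixed bound, the first inequality bounds the other as well, and the claim is trivial.
\end{proof}

\begin{corollary}\label{complete}
The distance $k$ is complete.
\end{corollary}
\begin{proof}
It is classical that $k(o,x)\to\infty$ as $x$ tends to a strongly pseudoconvex boundary point (see \cite{JP}). If $x$ tends to a point of $E\times\partial\D$, then $j(x)\to\infty$. By Proposition~\ref{lower}, $j(x)$ is bounded on every $k$-bounded set, so again $k(o,x)\to\infty$.
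\end{proof}

\subsection{The rest of the domain}
We now show that far from $\iota(\PP)$ the domain is uniformly strongly pseudoconvex, however deep the wells are.

\begin{proposition}\label{thick}
There is $M$ such that, for the function $H$ defined by the $M$-charts of $\Omega$ and for every $H_0\geq1$, the set $\{H\leq H_0\}$ lies within bounded $k$-distance of $\iota(\PP)$.
\end{proposition}
\begin{proof}
We say that a family of points is {\sl near} if its distance from $\iota(\PP)$ is bounded in terms of $H_0$. The conditions imposed on $M$ below do not depend on $H_0$.

{\sl Step 1. The points $[p,\sigma]$ such that $\rho_j(p)\leq c_0/2$ and $\Re\sigma\geq2\delta_j$ for some $j\geq j_1$ are near.} Take the least such $j$. If $j=j_1$, the point lies in a fixed compact subset of $\Omega$. Otherwise $\Re\sigma<2\delta_{j-1}$ by \eqref{nest}, and we apply \eqref{hor1} and Lemma~\ref{step}(1). This step covers all the points over $E$, and the points with $w=0$ over $U_{j_1}$.

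{\sl Step 2. Fix $c>0$. The points $[p,\sigma]$, where $p\in U_{j_1}$ is a centre and $\Re\sigma-\phi(p)\geq cB_p$, are near.} If $p$ has class $j$, then $\rho_j(p)\leq c_1$ and $B_p\geq c_2\delta_j$. So increasing $\Re\sigma$ to $2\delta_j$, if necessary, has bounded cost in the fibre over $p$. We then apply Step 1.

{\sl Step 3.} Let $x=[q,\sigma]$ satisfy $H(x)\leq H_0$. The part of $\partial\Omega$ over $\overline U\setminus U_{j_1+1}$ is compact and strongly pseudoconvex. For large $M$ it is covered by finitely many sets $\Psi(\frac14\B^n)$ coming from $M$-charts. So the points $x$ with $q\notin U_{j_1+1}$ stay in a compact subset of $\Omega$.

We may thus assume that $q\in U_{j_1+1}\setminus E$ and $w\neq0$. Choose a centre $p$ with $q\in\EE_p(7)$, and with $q\in\EE_p(1)$ if this is possible. Put $K:=K_p$, and use the coordinates $(\xi,W)$ given by
\[
(\xi,W)\mapsto[p+L_p\xi,\ Q_p(\xi)+\theta(p)W].
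\]
This map is injective on the sets considered below, since $\theta(p)K=B_p$ is small. Over $\{|\xi|<10\}$ the domain is $\{\Re W>\phi_p(\xi)\}$. Here $\phi_p\leq|\xi|^2+2$ by \eqref{normal} and \eqref{phibd}, and $\phi_p=\omega_K$ for $|\xi|\leq1$. If $q\notin\EE_p(1)$, then $\phi_p\geq-1$ at $q$. Fix $d_0\geq2$ such that $4a_0de^{-2d}<1$ for all $d\geq d_0$. We may assume that $K\geq2(d_0+2)$.

Suppose first that $\Re W\geq-d_0$ at $x$. We claim that the depth $\Re W-\phi_p(\xi)$ of $x$ is at least $1/H_0$. If it is less than $1$, then $\phi_p(\xi)>-d_0-1$. Thus $\xi$ is at a definite distance from all the centres. On a ball of fixed radius around $\xi$, the function $\phi_p$ then has bounded $C^3$ norm and Levi form bounded from below, independently of $p$. So $\Re W-\phi_p$ defines an $M$-chart centred at $x$, and the claim follows from $H(x)\leq H_0$. We can therefore increase $\Re W$ by $d_0+200$ at bounded cost. The whole ball $\{|\xi|<10\}\times\{W\}$ is now in $\Omega$, so we can move to $\xi=0$ at bounded cost. Step 2 applies.

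Suppose now that $x=(\xi_0,W_0)$ with $d:=-\Re W_0>d_0$. Then $|\xi_0|<1$ and $\mu:=d/K<1$. Substitute
\[
W=W_0+d\,W',\qquad\xi=\sqrt{a_0d}\;e^{2W}\xi',\qquad|W'|\leq\tfrac12,\quad|\xi'|\leq2.
\]
On this set $|\xi|<1$ and $\Re W\leq-1$. With $u:=1-\Re W'$, the inequality $|\xi|^2<G_K(\Re W)$ which defines $\Omega$ becomes
\[
\varrho_\mu:=u\,\Gamma(-\mu u)-|\xi'|^2>0.
\]
For every $\mu\in[0,1]$ the hypersurface $\{\varrho_\mu=0\}$ is regular and strongly pseudoconvex. Where $\xi'\neq0$, this follows from the strict concavity of $\log(u\Gamma(-\mu u))$. Where $\xi'=0$, we have $\mu u=1$ and $\partial_u\varrho_\mu\neq0$, and the complex tangent space is the $\xi'$-space. By compactness of $[0,1]$, the ball of radius $1/2$ around $x=(\xi'_0,0)$ gives an $M$-chart, for a uniform $M$. Hence
\[
\Gamma(-\mu)-|\xi_0'|^2\geq1/H_0.
\]
This has two consequences. First, $x$ is at bounded distance from $(0,W_0)$ inside the ball $\{|\xi'|^2<\Gamma(-\mu),\,W'=0\}$. Second, $1-\mu\geq c(H_0)>0$, that is, $\Re W_0+K\geq c(H_0)K$. Again Step 2 applies.
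\end{proof}

\section{Gromov hyperbolicity of the counterexample}\label{S5}
Choose $R_0$ such that $\Pi(\iota(a))$ is $R_0$-close to $a$ for all $a$, and such that Proposition~\ref{lower} holds with $C=R_0$. Let $G$ be the graph with vertex set $\PP$, in which two vertices are joined if one is $R_0$-close to the other. Write $d$ for its distance. Propositions~\ref{upper} and~\ref{lower} give
\begin{equation}\label{qi}
d(a,a')-3\leq k(\iota(a),\iota(a'))\leq C\,d(a,a').
\end{equation}
In particular $G$ is connected. Moreover a bound for $d(a,a')$ is equivalent to $R$-closeness, with constants depending only on each other.

We now use $\lambda:=t^{1-2\alpha}$ in place of $t$, and write $a=(z,\lambda,v)$, $\lambda_1:=j_1^{1-2\alpha}$ and $e(\lambda):=\delta(t)$, with $e(\lambda):=\pi$ for all $\lambda<\lambda_1$. Since $d\lambda/dt=(1-2\alpha)t^{-2\alpha}$, up to changing $R$ the last two conditions of Definition~\ref{close} read
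\[
|\lambda'-\lambda|\leq RX_a^\alpha,\qquad|v'-v|\leq e(\lambda-RX_a^\alpha).
\]
Define the {\sl height} $h(a):=\lambda-\log X_a$. It is Lipschitz for $d$. Let $\tau(s):=e^{\alpha s}$ for $s\leq0$, and $\tau(s):=1+s$ for $s\geq0$. For real $r\leq h(a)$, put $s:=\lambda-r\geq\log X_a$ and
\[
F_r(a):=\big(\max\{1-e^s,0\}\,z,\ \max\{\lambda-\tau(s),\lambda_1\},\ v\big)\in\PP.
\]
As $r$ decreases, $F_r(a)$ first moves to the centre of the disc and then away from the boundary of $\Omega$. We have
\begin{equation}\label{Xflow}
C^{-1}\min\{e^s,1\}\leq X_{F_r(a)}\leq C\min\{e^s,1\}.
\end{equation}
This is clear for $s\geq0$. For $s\leq0$, if $t_r$ denotes the $t$-coordinate of $F_r(a)$, then
\[
X_{F_r(a)}=X_a+(2e^s-e^{2s})|z|^2+\Big(\frac1{t_r}-\frac1t\Big).
\]
The first two terms add up to a quantity comparable to $e^s$. The third is $O(e^s)$, because $t^2e^s\geq1$ and so $t-t_r\leq C(t^2e^s)^\alpha\leq Ct^2e^s$. From \eqref{Xflow} and the definition of closeness we obtain
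\begin{equation}\label{flow}
d(a,F_{h(a)}(a))\leq C,\qquad d(F_r(a),F_{r'}(a))\leq C\ \text{ if }|r-r'|\leq1.
\end{equation}
For $r\leq0$ all the points $F_r(a)$ lie in the bounded set $\{z=0,\lambda=\lambda_1\}$.

\begin{lemma}\label{merge}
There is $C_0$ with the following property. For every $R$ there is $N=N(R)\in\Z$ such that $d(F_r(a),F_r(a'))\leq R$ implies $d(F_q(a),F_q(a'))\leq C_0$ for all $q\leq r-N$.
\end{lemma}
\begin{proof}
Let $s:=\lambda-r$, $s':=\lambda'-r$ and $u:=r-q\geq N$. By \eqref{Xflow}, the numbers $\min\{e^s,1\}$ and $\min\{e^{s'},1\}$ are comparable, with a constant depending on $R$. Let $T=T(R)$ be large.

Suppose that $s\leq-T$. Then $s'\leq0$. Moreover $\lambda$ and $\lambda'$ are large, since $t^2e^s\geq t^2X_a\geq1$, so the truncation at $\lambda_1$ plays no role in $F_r(a)$ and $F_r(a')$. The closeness of these two points gives
\[
|z-z'|\leq C_Re^s,\qquad|\lambda-\lambda'|\leq C_Re^{\alpha s},\qquad|v-v'|\leq e(\lambda-C_Re^{\alpha s}),
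\]
with $C_R$ independent of $T$. Choose $T$ and $N$ so that $C_R\leq e^{\alpha T}$ and $C_R\leq e^{\alpha N}$. Then
\[
C_Re^s\leq e^{s+u},\qquad C_Re^{\alpha s}\leq\min\{1,e^{\alpha(s+u)}\}\leq\tau(s+u).
\]
Put $q':=q+\lambda'-\lambda$, so that $|q'-q|\leq1$. The points $F_q(a)$ and $F_{q'}(a')$ are defined by the same parameter $s+u$. By the last two displays and \eqref{Xflow}, they are $C$-close with $C$ independent of $R$. We conclude by \eqref{flow}.

Suppose now that $s\geq-T$. Then $s'\geq-C_R'$ and $|v-v'|\leq e(r-C_R')$, where $C_R'$ depends only on $R$. For large $N$, both $F_q(a)$ and $F_q(a')$ have first coordinate $0$ and second coordinate $\max\{q-1,\lambda_1\}$, and $q-2\leq r-C_R'$. So they are $C$-close, again with $C$ independent of $R$.
\end{proof}

\begin{proposition}\label{graph}
The graph $G$ is Gromov hyperbolic.
\end{proposition}
\begin{proof}
We may assume that $C_0$ bounds the diameter of $\{z=0,\lambda=\lambda_1\}$. Let $m(a,a')$ be the largest integer $r\leq\min\{h(a),h(a')\}$ such that $d(F_q(a),F_q(a'))\leq C_0$ for all integers $q\leq r$. By Lemma~\ref{merge}, with $N:=N(2C_0)$,
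\begin{equation}\label{ultra}
m(a,a')\geq\min\{m(a,a''),m(a'',a')\}-N.
\end{equation}
Start from $a$, run through the points $F_r(a)$ for the integers $r$ decreasing from $\lfloor h(a)\rfloor$ to $m(a,a')$, and then through the points $F_r(a')$ for $r$ increasing from $m(a,a')$ to $\lfloor h(a')\rfloor$, ending at $a'$. Consecutive points are at bounded distance by \eqref{flow}. Joining them by geodesics, we obtain a connected subgraph $\Sigma(a,a')$. We check the hypotheses of Theorem~\ref{criteria}(2).

Consider a point $F_r(a)$ with $r\geq m(a,a')$. If $r\geq m(a,a'')$, it belongs to $\Sigma(a,a'')$. If $m(a'',a')\leq r<m(a,a'')$, it is within $C_0$ of $F_r(a'')\in\Sigma(a'',a')$. Otherwise, by \eqref{ultra}, increasing $r$ by at most $N$ leads to one of these two cases, and this moves $F_r(a)$ by a bounded amount. The points $F_r(a')$ are treated in the same way. This gives the first hypothesis.

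If $d(a,a')\leq1$, then $|h(a)-h(a')|\leq C$. By \eqref{flow}, we have $d(F_r(a),F_r(a'))\leq C$ for $r=\min\{h(a),h(a')\}$. Lemma~\ref{merge} gives $m(a,a')\geq r-C$, so $\Sigma(a,a')$ has bounded diameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Statements (1) and (2) were proved in Section~\ref{S3}, and completeness in Corollary~\ref{complete}. In particular $(\Omega,k)$ is geodesic. It is quasi-isometric to the graph $G_\Omega$ with vertex set $\Omega$, in which two points are joined if their distance is at most $1$. We apply Theorem~\ref{criteria}(1) to $G_\Omega$. Take $M$ from Proposition~\ref{thick}, and then $H_0$ from Lemma~\ref{short}.

Consider a closed edge path of length $l>10$, and let $x$ be a vertex of it at which $H$ is maximal. Suppose that $H(x)\geq H_0$. Lemma~\ref{short} applies to the vertices $x',x''$ lying five edges before and after $x$. So we can replace the ten edges between them by at most nine edges along a geodesic. After at most $l$ such moves, either the path has length at most $10$, or all its vertices lie in $\{H\leq H_0\}$.

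In the second case, Proposition~\ref{thick} provides, for each vertex $x_i$, a point $a_i\in\PP$ with $k(x_i,\iota(a_i))\leq C$. By \eqref{qi}, consecutive points $a_i$ are at bounded distance in $G$, so they lie on a closed edge path of $G$ of length $O(l)$. By Proposition~\ref{graph}, this path can be reduced to a point by $O(l)$ moves of bounded size.

By \eqref{qi}, $\iota$ takes the edges of $G$ to paths of bounded length in $G_\Omega$, and hence moves of bounded size to moves of bounded size. Our path differs from the image of the path in $G$ by $O(l)$ further moves of bounded size. Thus it can be reduced to a point by $O(l)$ such moves, and $G_\Omega$ is Gromov hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The points $(0,0,e^{-\mu_j})$ and $(1/2,0,e^{-\mu_j})$ stay at bounded distance from each other by \eqref{hor2}, and they leave every compact subset of $\Omega$. Along a subsequence they therefore converge to the same point of the Gromov boundary. Their Euclidean limits are different, which proves (1).

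Since $h$ is Lipschitz, \eqref{flow} and \eqref{qi} show that $k(o,\iota(a))$ is comparable to $h(a)$ when $h(a)$ is large. Fix $z\in\D$ and let $2\delta_j\leq s\leq2\delta_{j-1}$. By Lemma~\ref{step}(1), the point $(z,0,e^{-s})$ is at bounded distance from the image of the point $a\in\PP$ with coordinates $z$, $t=j$ and $v=0$. As $s\to0$ we have $h(a)\sim j^{1-2\alpha}$ and $\log(1/s)\sim\beta j\log j$. This gives (2), with $\gamma=1-2\alpha$.
\end{proof}

\end{document}
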